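\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\out}{\mathrm{Out}(F_r)}
\newcommand{\cv}{\mathrm{CV}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The index list of a random tree]{The index list of a random tree in the boundary of Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the branching of the limiting tree of every nonelementary random walk on $\out$. Its index list is the least of the index lists of the fully irreducible elements in the semigroup generated by the support. This gives necessary and sufficient conditions for the tree to be trivalent and to be nongeometric. Every list allowed by the Gaboriau--Levitt inequality occurs.
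\end{abstract}

\maketitle

\section{Introduction}

A random walk on $\out$, $r\ge3$, moves a point of Outer space $\cv$ towards the boundary, where it accumulates on actions of $F_r$ on $\mathbb R$-trees. Such a tree is \emph{trivalent} if all its branch-points have valency $3$, and \emph{geometric} if it is dual to a measured foliation on a finite $2$-complex. Answering a question of Bestvina, Kapovich, Maher, Pfaff and Taylor \cite{KMPT2} proved that the limiting tree is almost surely trivalent and nongeometric under two hypotheses on the nonelementary step distribution $\mu$. The support of $\mu$ must be finite, and the semigroup $\Gamma$ that it generates must contain the inverse of a principal outer automorphism.

Here we drop both hypotheses and compute the branching exactly. We assume only that $\mu$ is \emph{nonelementary}, meaning that $\Gamma$ contains two independent fully irreducible elements.

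The branching of an arational tree $T$ is recorded by its \emph{index list} $I(T)$. When the action is free, this is the unordered list of the numbers $\val(p)-2$, one for each orbit of branch-points $p$; see Section~\ref{ss:arational} for the general case. The sum of the list is at most $2r-2$, with equality exactly when $T$ is geometric \cite{GL}. For lists of positive integers we write
\[
(k_1,\dots,k_m)\preceq(l_1,\dots,l_n)
\]
if there is a map $\beta\colon\{1,\dots,m\}\to\{1,\dots,n\}$ with $\sum_{\beta(j)=i}k_j\le l_i$ for every $i$. This is a partial order, in which one descends by splitting entries and by discarding entries.

Let $\out$ act on $\cv$ on the left, and fix $y_0\in\cv$. For a fully irreducible $\varphi$ put $T_\varphi=\lim_{n\to\infty}\varphi^ny_0$. (In \cite{KMPT2} this is the attracting tree of $\varphi^{-1}$.) If $(w_n)$ is the random walk, then by \emph{the random tree} we mean any accumulation point of $(w_ny_0)$ in $\overline{\cv}$, and almost sure statements refer to all of these points at once. When $\mu$ has finite first moment there is only one \cite{NPR}, and its law is the hitting measure $\nu$ studied in \cite{KMPT2}.

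\begin{theorem}\label{th:main}
Let $r\ge3$, let $\mu$ be any nonelementary probability measure on $\out$, and let $\Gamma$ be the semigroup generated by its support. Then the set
\[
\{I(T_\varphi):\varphi\in\Gamma\text{ fully irreducible}\}
\]
has a least element $I(\Gamma)$ for $\preceq$. Almost surely, the random tree has index list $I(\Gamma)$.
\end{theorem}

A principal element gives the list $(1,\dots,1)$ of length $2r-3$, so this contains the theorem of \cite{KMPT2}. It also says exactly when each of the two conclusions of that theorem holds. We say that $\Gamma$ \emph{comes from a surface} if all its elements are induced by homeomorphisms of one once-punctured surface, orientable or not, with fundamental group $F_r$.

\begin{corollary}\label{cor:main}
Let $\mu$ and $\Gamma$ be as in Theorem~\ref{th:main}.
\begin{enumerate}
\item If some fully irreducible $\varphi\in\Gamma$ has $T_\varphi$ trivalent, then the random tree is almost surely trivalent. Otherwise it is almost surely not trivalent.
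\item If some fully irreducible $\varphi\in\Gamma$ has $T_\varphi$ nongeometric, then the random tree is almost surely nongeometric. Otherwise it is almost surely geometric.
\item Suppose that $\Gamma$ is a group, for instance that $\mu$ is symmetric. Then the random tree is almost surely nongeometric if and only if $\Gamma$ does not come from a surface.
\item If $\Gamma$ contains an infinite normal subgroup of $\out$, then the random tree almost surely has a single orbit of branch-points, of valency $3$.
\end{enumerate}
\end{corollary}

One might hope that (3) holds for all semigroups, or at least for those that generate $\out$ as a group. This is false, and the Gaboriau--Levitt inequality is the only general restriction on $I(\Gamma)$.

\begin{theorem}\label{th:examples}
Let $r\ge3$.
\begin{enumerate}
\item For every nonempty list $\bk$ of positive integers with sum at most $2r-2$, there is a finitely supported nonelementary measure whose random tree is almost surely free with index list $\bk$.
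\item There are two finitely supported nonelementary measures, each with support generating $\out$ as a group, such that almost surely the random tree of the first is free and geometric, and that of the second has a point of valency at least $2r-2$.
\end{enumerate}
\end{theorem}

\subsection*{Connections to earlier work}
The closest result is \cite{KMPT2}. From it, and from the work of Gadre and Maher on mapping class groups \cite{GaM}, we take the idea that a random ray repeatedly imitates every element of $\Gamma$. The trees of the elements $w_n$ themselves are studied in \cite{KMPT1}, and Choi \cite{Ch} revisits the genericity of triangular elements without moment conditions. Kapovich and Pfaff \cite{KP} constructed a walk directed by train tracks whose elements have non-trivalent trees. Horbez \cite{Ho} proved convergence to a class of free arational trees, with no moment condition, for walks that do not come from a surface.

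The argument of \cite{KMPT2} rests on the rigidity of folding paths near the axis of a principal element, a phenomenon first studied by Algom-Kfir, Kapovich and Pfaff \cite{AKP}. A general semigroup contains no such element. We replace folding paths by a comparison of index lists (Proposition~\ref{prop:pack}) that is valid at geometric trees and at trees fixed by no automorphism. We can therefore apply it twice: to bound the random tree by the elements of $\Gamma$, and to bound an element of $\Gamma$ by the random tree.

For lists of sum less than $2r-2$, Theorem~\ref{th:examples}(1) builds on the train track maps of Coulbois and Lustig \cite{CL}. The other examples use the Arnoux--Rauzy substitutions \cite{AR} and a family modelled on automorphisms of J\"ager and Lustig \cite{JL}. Our way of following branch-points through a product of substitutions is suggested by the treatment of special factors of dendric shifts in \cite{GhL}.

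\subsection*{Outline of the paper}
Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:compare} proves the comparison of index lists, and involves no probability. Section~\ref{sec:walks} contains the facts about random walks that let us apply it. Section~\ref{sec:examples} constructs the semigroups for Theorem~\ref{th:examples}, and is not needed for Theorem~\ref{th:main}. The proofs are completed in Section~\ref{sec:main}.

\section{Background}\label{sec:background}

Fix a basis $a_1,\dots,a_r$ of $F=F_r$, with Cayley tree $X$ and word length $|\cdot|$.

\subsection{Trees and currents}
All $F$-trees are minimal and very small, and they converge when their translation length functions $\|\cdot\|_T$ do. If $\Phi\in\mathrm{Aut}(F)$ represents $\varphi$, then $\varphi T$ is the space $T$ on which $\Phi(g)$ acts as $g$ did. We write $L(T)$ for the dual lamination of $T$.

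\begin{enumerate}[label=(T\arabic*)]
\item If $T_n\to T$ and $t\in T$, there are $t_n\in T_n$ with $d(t_n,gt_n)\to d(t,gt)$ for all $g\in F$ \cite{Pa}.
\item Let $t\in T$ and $C\ge\sum_i d(t,a_it)$. If $g$ is a vertex of the segment $[h,h']$ of $X$, then $gt$ is within $C$ of $[ht,h't]$ \cite[Lemma 3.1]{GJLL}. This is \emph{bounded backtracking}.
\item There is a continuous homogeneous pairing $\langle T,\eta\rangle$ of trees with geodesic currents, equal to $\|g\|_T$ on the counting current $\eta_g$. It vanishes if and only if the support of $\eta$ lies in $L(T)$. The currents with $\langle X,\eta\rangle=1$ form a compact set \cite{KL1,KL2}.
\end{enumerate}

\subsection{Arational trees and their index lists}\label{ss:arational}
An arational tree has dense orbits and trivial arc stabilizers. It is either free, or dual to an arational measured foliation on a once-punctured surface, in which case the nontrivial point stabilizers are the peripheral subgroups \cite{Re}.

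Put $\ind(p)=\val(p)-2$ if $p$ has trivial stabilizer. Otherwise the stabilizer of $p$ is infinite cyclic and acts freely on the directions at $p$, and $\ind(p)$ is the number of orbits of this action. The list $I(T)$ consists of the numbers $\ind(p)$, one for each orbit of branch-points. Its sum is the geometric index of \cite{GL}. It is at most $2r-2$, with equality if and only if $T$ is geometric.

Arational trees are \emph{equivalent} if they have the same dual lamination.

\begin{enumerate}[label=(A\arabic*)]
\item Equivalent trees are equivariantly homeomorphic in the observers' topology \cite{CHL}. They therefore have the same point stabilizers and the same index list.
\item Let $S,T$ be inequivalent arational trees. If $S$ is free, then $L(S)\cap L(T)=\varnothing$. In all cases, no nonzero limit of multiples of counting currents of primitive elements pairs to zero with both $S$ and $T$ \cite[Proposition 4.2, Corollary 4.3, Theorem 4.4]{BR}.
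\end{enumerate}
An arational tree has nontrivial elements of arbitrarily small translation length. Hence:
\begin{enumerate}[label=(A\arabic*),start=3]
\item If $\varphi_n\in\out$ and $\varphi_nX/\lambda_n$ converges to an arational tree, then $\lambda_n\to\infty$.
\end{enumerate}

\subsection{The free factor graph}
The free factor graph $\FF$ is hyperbolic, and its loxodromic isometries are the fully irreducible elements \cite{BF}. Let $x_0\in\FF$ be a projection of $X$. The points of $\partial\FF$ are the equivalence classes of arational trees \cite{BR}. By (A1) we may speak of free points $\xi\in\partial\FF$, and of $I(\xi)$.

\begin{enumerate}[label=(B\arabic*)]
\item If each $Y_n$ is a point of $\cv$ or an arational tree, and the images of the $Y_n$ in $\FF\cup\partial\FF$ tend to $\xi\in\partial\FF$, then every accumulation point of $(Y_n)$ in $\overline\cv$ is an arational tree in the class $\xi$ \cite{BR}.
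\item For fully irreducible $\varphi$, the trees $T_{\varphi^{\pm1}}$ represent the attracting and repelling points $\varphi^\pm\in\partial\FF$. We have $\varphi T_\varphi=\lambda T_\varphi$ with $\lambda>1$, and the stabilizer of $\varphi^+$ is virtually cyclic \cite{BFH,BF}. The tree $T_\varphi$ is free unless $\varphi$ is induced by a homeomorphism of a once-punctured surface \cite{BH}. When it is free, $\varphi$ is called \emph{atoroidal}.
\item If $\varphi_n^{\pm1}x_0\to\xi^\pm\in\partial\FF$ and $\xi^+\ne\xi^-$, then $\varphi_n$ is loxodromic for large $n$, and $\varphi_n^\pm\to\xi^\pm$. This is a standard fact about isometries of hyperbolic spaces.
\end{enumerate}

\section{Short frames and comparison of index lists}\label{sec:compare}

The index list is $\out$-invariant, so one cannot expect it to be semicontinuous. We show that it becomes so once the branching is witnessed by elements that are short in a second, transverse tree.

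\begin{df}[Frames]
A \emph{star} in a tree $T$ with \emph{center} $p$ is a tuple $(g_1,\dots,g_{k+2})$, $k\ge1$, of hyperbolic elements whose attracting ends lie in distinct directions at $p$. A \emph{frame of type} $(k_1,\dots,k_m)$ is a family of $m$ stars, the $j$th having $k_j+2$ elements, whose centers lie in distinct orbits. If $S$ is another tree, the \emph{$S$-size} of the frame is the maximum of $\|g\|_S$ and $\|gh\|_S$ over all $g,h$ in a common star.
\end{df}

Every direction contains the attracting end of a hyperbolic element. So a free arational tree $T$ has a frame of type $I(T)$, and a non-free one has a frame of type $(k)$ for every $k$. A representative of $\varphi$ carries a frame in $T$ to a frame of the same type in $\varphi T$, whose $\varphi S$-size is the $S$-size of the original.

\begin{proposition}\label{prop:pack}
Let $S_n\to S$ and $T_n\to T$, where $T$ is arational and $L(S)\cap L(T)=\varnothing$. Assume that $T$ is free or that all the $T_n$ are free. If the $T_n$ have frames of a fixed type $\bk$ whose $S_n$-sizes tend to $0$, then $\bk\preceq I(T)$.
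\end{proposition}

\begin{conv}
Until the proposition is proved we keep its hypotheses. Choose $s\in S$ and $t\in T$, and approximating points $s_n,t_n$ as in (T1). Fix $C$ such that (T2) holds for all $(S_n,s_n)$ and $(T_n,t_n)$. For $1\ne g\in F$, let $g^+$ be its attracting end in $X$. Distinct members $g,h$ of a star have no common positive power, so $g^+\ne h^+$.
\end{conv}

\begin{lemma}\label{lem:qg}
There is $c>0$ with the following property for all large $n$. If $g,h$ are distinct members of a star of the $n$th frame, and $u$ is the word read along a segment of the line $(g^+,h^+)\subset X$, then $d(t_n,ut_n)\ge c|u|-11C$.
\end{lemma}

\begin{proof}
We begin with a uniform version of an estimate from \cite{KL2}: there is $c>0$ such that $\|v\|_{S_n}+\|v\|_{T_n}\ge2c\|v\|_X$ for all $v\in F$ and all large $n$. If not, normalized counting currents of counterexamples accumulate on a nonzero current that pairs to zero with both $S$ and $T$, contrary to (T3). Every reduced word can be made cyclically reduced by appending one letter. Thus, for all $u\in F$,
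\begin{equation}\label{eq:proper}
d(s_n,us_n)+d(t_n,ut_n)\ge2c|u|-2C.
\end{equation}

If $v$ is cyclically reduced, then $s_n$ is within $C$ of $[v^{-1}s_n,vs_n]$. Hence
\[
2d(s_n,vs_n)-2C\le d(s_n,v^2s_n)\le d(s_n,vs_n)+\|v\|_{S_n},
\]
and so $d(s_n,vs_n)\le\|v\|_{S_n}+2C$. A word $u$ read along the axis in $X$ of an element $f$ is a prefix of a cyclically reduced conjugate $v$ of $f^{\pm|u|}$. By (T2) again, $d(s_n,us_n)\le|u|\,\|f\|_{S_n}+3C$.

The line $(g^+,h^+)$ consists of a ray in the axis of $g$, a ray in the axis of $h$ and, if these axes are disjoint, the bridge between them. The bridge lies in the axis of $gh$. Once the $S_n$-size of the frame is at most $c$, every word $u$ read along the line therefore satisfies $d(s_n,us_n)\le c|u|+9C$. Now apply \eqref{eq:proper}.
\end{proof}

\begin{lemma}\label{lem:bounded}
There is $N$ with the following property for all large $n$. For each star $(g_1,\dots,g_{k+2})$ of the $n$th frame there are a point $p$ in the orbit of its center, and words $u_1,\dots,u_{k+2}$ of length $N$, such that the points $u_it_n$ lie in distinct directions at $p$ and at distance at least $1$ from $p$.
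\end{lemma}

\begin{proof}
Choose $N$ with $cN\ge14C+1$. Conjugate the star so that the tripod of $X$ with ends $g_1^+,g_2^+,g_3^+$ is centered at the identity, and let $p\in T_n$ be the center of the resulting star. For large $l$ the points $x_i=g_i^lt_n$ lie in distinct directions at $p$. By (T2), $t_n$ is within $C$ of each of $[x_1,x_2]$, $[x_2,x_3]$ and $[x_1,x_3]$. One of these segments misses the direction of $t_n$ at $p$, so $d(t_n,p)\le C$.

Let $u_i$ be the prefix of $g_i^+$ of length $N$. It is read along $(g_j^+,g_i^+)$ for some $j\le3$, so Lemma~\ref{lem:qg} gives $d(p,u_it_n)\ge cN-12C\ge2C+1$. On the other hand $u_it_n$ is within $C$ of $[t_n,x_i]$, and hence within $2C$ of $[p,x_i]$. It therefore lies in the same direction at $p$ as $x_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pack}]
Write $\bk=(k_1,\dots,k_m)$. Pass to a subsequence on which the words given by Lemma~\ref{lem:bounded} do not depend on $n$. We obtain sets $U^j\subset F$ of cardinality $k_j+2$, and points $p_n^1,\dots,p_n^m\in T_n$ in distinct orbits, such that the points of $U^jt_n$ lie in distinct directions at $p_n^j$ and at distance at least $1$ from it. This is a closed condition on pairwise distances, so the points of $U^jt$ lie in distinct directions at some $p^j\in T$. We call $p_n^j$ and $p^j$ the centers of $U^j$, and use the same word for translates of $U^j$. The distance from a point to the center of a tripod is the largest of its distances to the three sides. Hence
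\begin{equation}\label{eq:centers}
d(vt_n,p_n^j)\to d(vt,p^j)\qquad\text{for all }v\in F.
\end{equation}

Suppose that $V^1,\dots,V^l$ are translates of sets $U^j$ that have the same center $q$ in $T$, and distinct centers $q_n^1,\dots,q_n^l$ in each $T_n$. Let $V$ be their union, and let $e$ be the number of directions at $q$ that meet $Vt$. We claim that
\begin{equation}\label{eq:count}
\sum_{i=1}^l(|V^i|-2)\le e-2.
\end{equation}
Choose $v_1,\dots,v_e\in V$ such that the $v_1t,\dots,v_et$ represent these directions. If $vt$ and $v't$ lie in one direction at $q$, their Gromov product at $q$ is positive. By \eqref{eq:centers}, for large $n$ the points $vt_n$ and $v't_n$ then lie in one direction at each $q_n^i$. Thus $q_n^i$ has valency at least $|V^i|$ in the finite tree spanned by $v_1t_n,\dots,v_et_n$. This tree has at most $e$ leaves, which proves \eqref{eq:count}.

Translate the $U^j$ so that any two points $p^j$ in the same orbit are equal. Fix one of these points, $q$, and let $J=\{j:p^j=q\}$. We must show that $\sum_{j\in J}k_j\le\ind(q)$. If $q$ has trivial stabilizer, this follows from \eqref{eq:count}.

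Otherwise let $z$ generate the stabilizer of $q$. The $T_n$ are now free, so the sets $z^iU^j$ with $1\le i\le L$ and $j\in J$ have distinct centers in $T_n$. They involve at most $(L+K)\ind(q)$ directions at $q$, where $K$ does not depend on $L$. By \eqref{eq:count}, $L\sum_{j\in J}k_j\le(L+K)\ind(q)$. Let $L\to\infty$.
\end{proof}

\begin{corollary}\label{cor:closing}
Let $\xi^\pm\in\partial\FF$ be distinct and free, and let $\varphi_n$ be fully irreducible elements with $\varphi_n^\pm\to\xi^\pm$. For all large $n$, the element $\varphi_n$ is atoroidal and $I(T_{\varphi_n})\preceq I(\xi^+)$.
\end{corollary}

\begin{proof}
Suppose not. There are finitely many possible index lists, so along a subsequence the trees $T_{\varphi_n}$ have frames of a fixed type $\bk\not\preceq I(\xi^+)$. (If they are not free, take $\bk=(2r-1)$.) By (B1) we may assume that rescalings $T_n$ of $T_{\varphi_n}$ and $S_n$ of $T_{\varphi_n^{-1}}$ converge to trees in the classes $\xi^+$ and $\xi^-$. By (B2), a representative of $\varphi_n^{-1}$ carries frames in $T_n$ to frames in $T_n$, and divides their $S_n$-size by a constant greater than $1$. Iterating, we make the $S_n$-size less than $1/n$. In view of (A2), this contradicts Proposition~\ref{prop:pack}.
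\end{proof}

\subsection*{Trees dual to foliations on one surface}
Trees dual to foliations on the same once-punctured surface $\Sigma$ share the peripheral leaf, so Proposition~\ref{prop:pack} does not apply to them. Flat geometry provides a substitute.

Let $S,T$ be inequivalent arational trees dual to measured foliations on $\Sigma$. These foliations fill $\Sigma$, so they are the horizontal and vertical foliations of a unique singular flat structure $q(S,T)$, which depends continuously on $(S,T)$ \cite{GM,HuM}. (If $\Sigma$ is nonorientable, apply this to the orientation cover. By uniqueness the structure descends.) Let $\ell(S,T)$ be the total length of the finitely many vertical saddle connections. It is invariant under mapping classes, and $\ell(aS,bT)=a\,\ell(S,T)$. In particular it vanishes on the pair of trees of a pseudo-Anosov.

\begin{lemma}\label{lem:surface}
Let $(S_n,T_n)\to(S,T)$ be such pairs on $\Sigma$. If $\ell(S_n,T_n)\to0$, then $I(T_n)\preceq I(T)$ for all large $n$.
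\end{lemma}

\begin{proof}
Give a $k$-pronged singular point weight $k-2$, except that the puncture, which always counts as singular, has weight $k$. By arationality the singular points and vertical saddle connections form a forest. Its components correspond to the orbits of branch-points of the vertical tree, and the index of a branch-point is the total weight of its component.

Choose small discs with disjoint closures around the singular points of $q(S,T)$. For large $n$ they contain all singular points of $q(S_n,T_n)$. By the argument principle, the weights in each disc add up to the weight of its center. The distances between the discs are bounded below, so eventually each component for $q(S_n,T_n)$ has all its vertices in one disc. Assigning to it the component of the center of that disc gives $I(T_n)\preceq I(T)$.
\end{proof}

\section{Random walks and recurrence}\label{sec:walks}

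Let $\mu$ be nonelementary. Let $\omega=(g_n)_{n\in\mathbb Z}$ be a sequence of independent steps with law $\mu$, and define $w_0=1$ and $w_n=w_{n-1}g_n$ for $n\in\mathbb Z$. By \cite[Theorem 1.1]{MT}, which needs no moment condition, the limits
\[
b_\pm=\lim_{n\to\pm\infty}w_nx_0\in\partial\FF
\]
exist almost surely. Their laws $\nu_\pm$ are nonatomic, and are stationary for $\mu$ and its reflection respectively. The points $b_\pm$ are independent, and hence almost surely distinct. Let $\Lambda_\pm$ be the support of $\nu_\pm$ in the separable metrizable space $\partial\FF$. We write $(\cdot|\cdot)_x$ for Gromov products.

\begin{lemma}\label{lem:support}
If $\gamma_n\in\Gamma$ and $\gamma_nx_0\to\xi\in\partial\FF$, then $\xi\in\Lambda_+$. In particular $\varphi^+\in\Lambda_+$ for every fully irreducible $\varphi\in\Gamma$.
\end{lemma}

\begin{proof}
Stationarity gives $\Gamma\Lambda_+\subset\Lambda_+$. Take two distinct points of $\Lambda_+$. For one of them, $\zeta$, the products $(\gamma_n^{-1}x_0|\zeta)_{x_0}=(x_0|\gamma_n\zeta)_{\gamma_nx_0}$ are bounded along a subsequence. Along it, $\gamma_n\zeta\to\xi$.
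\end{proof}

\begin{lemma}\label{lem:recur}
Almost surely, for all $\xi^-\in\Lambda_-$ and $\xi^+\in\Lambda_+$ there is a sequence of times $n\to+\infty$ along which $w_n^{-1}b_\pm\to\xi^\pm$ and $w_n^{-1}x_0\to\xi^-$.
\end{lemma}

\begin{proof}
The pair $(w_n^{-1}b_-,w_n^{-1}b_+)$ is the pair of limit points for the $n$th shift of $\omega$. The shift is ergodic. So almost surely this sequence returns infinitely often to each set in a countable basis of $\Lambda_-\times\Lambda_+$, which gives the first assertion. For the second, $w_nx_0\to b_+\ne b_-$ implies that $(w_n^{-1}x_0|w_n^{-1}b_-)_{x_0}=(x_0|b_-)_{w_nx_0}\to\infty$.
\end{proof}

The next lemma is essentially contained in \cite{Ho}.

\begin{lemma}\label{lem:free}
If $\Gamma$ does not come from a surface, then $b_\pm$ are almost surely free. If $\Gamma$ comes from the surface $\Sigma$, then all trees in the classes of $\Lambda_\pm$ are dual to foliations on $\Sigma$.
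\end{lemma}

\begin{proof}
We use the Dehn--Nielsen--Baer theorem: an isomorphism between fundamental groups of once-punctured surfaces that respects peripheral subgroups is induced by a homeomorphism \cite[Section 5.7]{ZVC}.

For non-free $\xi\in\partial\FF$, let $\kappa(\xi)$ be the conjugacy class of its nontrivial point stabilizers. The map $\kappa$ is equivariant and takes countably many values, and its fibers are closed by (B1). If the non-free points have positive measure for $\nu_+$ or $\nu_-$, then $\kappa$ pushes that measure to a nonzero finite stationary measure. By the maximum principle, its atoms of largest mass form a finite $\Gamma$-invariant set. Some fully irreducible $\varphi\in\Gamma$ fixes each of these conjugacy classes. Since $\varphi T_\varphi=\lambda T_\varphi$, each is elliptic in $T_\varphi$. So the set is $\{\kappa(\varphi^+)\}$, and $\Gamma$ comes from a surface.

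Now suppose that $\Gamma$ comes from $\Sigma$. The peripheral class has constant length in $w_nX$, so it is elliptic in $b_\pm$ by (B1) and (A3). As the fibers of $\kappa$ are closed, it is elliptic throughout $\Lambda_\pm$. The surfaces supporting these trees can therefore be identified with $\Sigma$.
\end{proof}

\section{Semigroups with prescribed branching}\label{sec:examples}

For an automorphism $\sigma$ with fully irreducible outer class, write $T^\sigma=T_{\sigma^{-1}}$. This is the tree obtained by iterating a train track map for $\sigma$.

\begin{df}
A finitely generated semigroup $\cS$ of automorphisms \emph{realizes} the list $\bk$ if its image in $\out$ is nonelementary, every atoroidal fully irreducible $\sigma\in\cS$ satisfies $\bk\preceq I(T^\sigma)$, and equality holds for at least one such $\sigma$.
\end{df}

\begin{proposition}\label{prop:realize}
Every nonempty list with sum at most $2r-2$ is realized by some semigroup.
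\end{proposition}

After some preparation, the proof occupies Sections~\ref{ss:nonmax}--\ref{ss:13}.

\subsection{Periodic ends}
Write $\ad(g)$ for conjugation by $g$. Two representatives of an outer automorphism are \emph{isogredient} if they are conjugate by some $\ad(g)$. Let $G$ be a marked graph with a gate structure. Let $f\colon G\to G$ be a train track map with primitive transition matrix that takes legal paths to legal paths and represents an atoroidal fully irreducible $\sigma$. For a representative $\Phi$ of the outer class of $\sigma$, let $E(\Phi)\subset\partial F$ be the set of $\Phi$-periodic ends of legal rays, and let $Y(\Phi)$ be its convex hull in $\widetilde G$. The following is a form of the standard correspondence from \cite{GJLL}.

\begin{lemma}\label{lem:ends}
If $\Phi_1,\dots,\Phi_m$ are pairwise non-isogredient representatives with $|E(\Phi_j)|\ge3$, then $T^\sigma$ has points $p_1,\dots,p_m$ in distinct orbits with
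\[
\ind(p_j)\ \ge\ |E(\Phi_j)|-2\ =\sum_{x\in Y(\Phi_j)}\bigl(\val_{Y(\Phi_j)}(x)-2\bigr).
\]
In particular $|E(\Phi)|\le2r$ for every representative $\Phi$.
\end{lemma}

\begin{proof}
There is an equivariant map $\widetilde G\to T^\sigma$ that is isometric on legal paths, for the eigenmetric. It semiconjugates the lift of $f$ given by $\Phi$ to an expanding homothety $H_\Phi$ \cite{GJLL}. By bounded backtracking, it sends $E(\Phi)$ injectively to $H_\Phi$-periodic ends of $T^\sigma$. The line between two such ends is invariant under a power of $H_\Phi$, so $H_\Phi$ has a fixed point $p$ on that line. Periodic rays from $p$ that share a segment coincide, so $\val(p)\ge|E(\Phi)|$. If $H_{\Phi'}$ fixes $gp$, then $H_{\Phi'}$ and $gH_\Phi g^{-1}$ differ by an element of $F$ that fixes $gp$. The action is free, so $\Phi'=\ad(g)\Phi\ad(g)^{-1}$.
\end{proof}

Most of our examples are positive automorphisms. For these $G$ is the rose, and the legal paths are the positive words and the negative words. Write $\bar a=a^{-1}$, and let $\cP,\cN\subset\partial F$ be the sets of positive and of negative infinite words. A \emph{cone} is a set $g\cP$ or $g\cN$ with $g\in F$. An automorphism \emph{permutes} a finite family of cones if it maps the cones into one another according to a permutation.

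\begin{lemma}\label{lem:cone}
Let $\sigma$ be positive, atoroidal and fully irreducible. If a representative $\Phi$ permutes a family of cones, then each of them meets $E(\Phi)$.
\end{lemma}

\begin{proof}
The matrix of $\sigma$ is primitive, by full irreducibility. Pass to a power that maps the cone, say $g\cP$, into itself, and for which $|\sigma(a_i)|\ge2$ for all $i$. The induced self-map of $\cP$ has the form $\xi\mapsto h\sigma(\xi)$. If two words share a prefix of length $L>|h|$, their images share one of length at least $2L-|h|>L$. So the map acts on the finite set of prefixes of length $L$. Iterating on the cylinder of a periodic prefix produces a periodic point.
\end{proof}

\begin{lemma}\label{lem:irred}
\begin{enumerate}
\item Let $\sigma$ be a positive automorphism whose matrix $M$ is primitive. If the characteristic polynomial of $M$ is irreducible and differs from those of $\pm M^{-1}$, then $\sigma$ is atoroidal and fully irreducible. For each odd prime $p$ there is $Z_p\in\mathrm{SL}_r(\mathbb F_p)$ such that this condition holds whenever $M\equiv Z_p\pmod p$.
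\item Suppose that a subsemigroup of $\out$ contains a fully irreducible $\varphi$, and generates a group containing an element of infinite order that is not fully irreducible. Then the semigroup is nonelementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The characteristic polynomial of $M^n$ is a power of an irreducible polynomial and has a simple Perron root. It is thus irreducible, so $\sigma^n$ preserves no proper free factor up to conjugacy. A homeomorphism of a once-punctured surface preserves up to sign the intersection form, if the surface is orientable, or the nonzero homology class of the puncture, if it is not. Both are excluded. For $Z_p$ take multiplication by an element $\zeta\in\mathbb F_{p^r}$ of order $1+p+\dots+p^{r-1}$. It has norm $1$ and lies in no proper subfield. Its order divides no number $2(p^i+1)$ with $0\le i<r$, so neither of $\pm\zeta^{-1}$ is conjugate to $\zeta$.

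(2) By (B2), some $\psi$ in the semigroup does not preserve $\{\varphi^\pm\}$, and then $\psi\varphi^+\notin\{\varphi^\pm\}$. By (B3), for large $n$ the element $\psi\varphi^n$ is fully irreducible with attracting point outside $\{\varphi^\pm\}$. It is independent of $\varphi$ by (B2).
\end{proof}

In every example below, the group generated visibly contains an element of infinite order that preserves a proper free factor. The semigroup is thus nonelementary as soon as it contains a fully irreducible element.

\subsection{Lists with sum less than $2r-2$}\label{ss:nonmax}
Given such a list $\bk$, Coulbois and Lustig \cite[Sections 3--6]{CL} construct a graph with vertices $v_1,\dots,v_m$ and with $k_j+2$ gates at $v_j$. They also construct homotopy equivalences $f$ and $h$ (there called $h\circ g$ and $h_t$) that take legal paths to legal paths and fix all vertices and gates. The map $f$ has positive transition matrix and represents an atoroidal fully irreducible element whose tree has index list $\bk$. The map $h$ replaces one loop edge $a$ by $va$, where $v$ is a nontrivial legal loop avoiding $a$, and fixes the other edges.

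Let $\cS$ be generated by automorphisms representing $f$ and $hf$. For any product of these maps, a lift that fixes a lift of $v_j$ has a periodic legal ray in each gate there. The corresponding tree $Y(\Phi)$ thus has a vertex of valency at least $k_j+2$ above $v_j$. Grouping the indices $j$ by the isogredience class of $\Phi$, we get $\bk\preceq I(T^\sigma)$ from Lemma~\ref{lem:ends}. So $\cS$ realizes $\bk$.

\subsection{The list $(2r-2)$}
Let $\cS$ be generated by $\theta_3$ and $\theta_4$, where
\[
\theta_k\colon\quad a_1\mapsto a_1^{k+1}a_r,\qquad a_2\mapsto a_1^ka_r,\qquad a_i\mapsto a_{i-1}\quad(i\ge3).
\]
Here $\theta_4\theta_3^{-1}$ is the transvection $a_r\mapsto a_1a_r$. We have $\theta_k(a_1\bar a_2)=a_1$ and $\theta_k(\bar a_2a_1)=\bar a_ra_1a_r$. Hence $\theta_k$ permutes the $2r$ disjoint cones
\[
a_1\cP,\qquad a_1\bar a_2\cdots\bar a_r\bar a_1\cN,\qquad\bar a_i\cN,\quad\bar a_ia_1\cP\quad(i\ge2).
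\]
By Lemmas~\ref{lem:ends} and~\ref{lem:cone}, every atoroidal fully irreducible $\sigma\in\cS$ has $I(T^\sigma)=(2r-2)$. The matrix of $\theta_3$ is primitive, with characteristic polynomial $x^r-4x^{r-1}-x+1$. By Rouch\'e's theorem, $r-1$ of its roots lie in the open unit disc. It is therefore irreducible, and Lemma~\ref{lem:irred}(1) applies to $\theta_3$.

\subsection{Other lists with sum $2r-2$}\label{ss:blocks}
Let $D$ be a nonempty subset of $\{a_2,\dots,a_r\}$. An automorphism \emph{preserves the $D$-merge} if it maps each of the cones $\cP$ and $\bar a\cN$, for $a\in D\cup\{a_1\}$, into itself. It \emph{preserves the $D$-split} if it does so for the cones $\cN$ and $a\cP$, for $a\in D\cup\{a_1\}$.

Let $\bk=(k_1\le\dots\le k_m)$ have sum $2r-2$, with $m\ge2$. Write the row $a_2,\dots,a_r$ twice, and cut the resulting sequence into consecutive pieces of lengths $k_1,\dots,k_m$. Let $D_j^-$ and $D_j^+$ be the sets of letters that the $j$th piece takes from the first and second rows.

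\begin{lemma}\label{lem:lower}
Let $\sigma$ be positive, atoroidal and fully irreducible. Suppose that for each $j$ some isogredience class $\mathcal C_j$ of representatives has a member preserving the $D_j^-$-merge, if $D_j^-\ne\varnothing$, and a member preserving the $D_j^+$-split, if $D_j^+\ne\varnothing$. Then $\bk\preceq I(T^\sigma)$, with equality if the $\mathcal C_j$ are distinct.
\end{lemma}

\begin{proof}
Let $\Phi\in\mathcal C_j$. By Lemma~\ref{lem:cone}, the merge gives a vertex of $Y(\Phi)$ with an outgoing edge and with incoming edges labelled by all of $D_j^-\cup\{a_1\}$. The split gives a vertex with an incoming edge and with outgoing edges labelled by all of $D_j^+\cup\{a_1\}$. The sets in each row are disjoint. So if several of these vertices coincide, the valency there is at least $2$ plus the sum of the cardinalities of the sets $D_j^\pm$ involved. Hence $|E(\Phi)|-2\ge\sum_{j:\Phi\in\mathcal C_j}k_j$. Now use Lemma~\ref{lem:ends}, and the fact that $I(T^\sigma)$ has sum at most $2r-2$.
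\end{proof}

Define the following automorphisms, which fix the letters not mentioned:
\[
\alpha_k\colon a\mapsto a_ka,\quad\alpha_k'\colon a\mapsto aa_k\quad(a\ne a_k);\qquad
\rho_D\colon a\mapsto aa_1,\quad\lambda_D\colon a\mapsto a_1a\quad(a\in D).
\]
The automorphisms $\alpha_k$ and $\alpha_k'$ have the same outer class. Direct substitution shows:
\begin{enumerate}[label=(\roman*)]
\item $\alpha_k$ and $\lambda_D$ preserve all merges, and $\alpha_k'$ and $\rho_D$ preserve all splits. If $D'\cap D=\varnothing$, then $\rho_D$ preserves the $D'$-merge and $\lambda_D$ preserves the $D'$-split.
\item If $a_d\in D$, then $\ad(a_1)\rho_D\alpha_d$ preserves the $D$-merge, and $\ad(\bar a_1)\lambda_D\alpha_d'$ preserves the $D$-split.
\item The map $\Phi\mapsto\ad(\bar a_1)\Phi\ad(a_1)$ takes $\alpha_k'$ to $\alpha_k$ for $k\ge2$, and fixes $\rho_D$ and $\lambda_D$.
\end{enumerate}

Let $s$ be the least index with $D_s^+\ne\varnothing$. Then $s\ge2$, because $k_1\le r-1$. For $j<s$ put $D_j=D_j^-$, $\tau_j=\rho_{D_j}$ and $\epsilon_j=1$. For $j>s$ put $D_j=D_j^+$, $\tau_j=\lambda_{D_j}$ and $\epsilon_j=-1$. Put $\epsilon_s=0$. Choose $a_{d_j}\in D_j$, and let $\cS$ be generated by
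\[
\alpha_2,\dots,\alpha_r\qquad\text{and}\qquad\tau_j\alpha_{d_j}\quad(j\ne s).
\]
Given a word $\sigma$ in the $\alpha_k$ and $\tau_j$, let $\sigma_j$ be obtained by replacing each factor $\tau_j$ by $\ad(a_1^{\epsilon_j})\tau_j$, and let $\sigma_s=\sigma$. For words in the generators of $\cS$, (i)--(iii) show that the classes of the $\sigma_j$ satisfy the hypothesis of Lemma~\ref{lem:lower}. It remains to find an atoroidal fully irreducible $\sigma\in\cS$ for which these classes are distinct.

Write $\sigma_j=\ad(z_j)\sigma$, let $M$ be the matrix of $\sigma$, and let $[\,\cdot\,]$ denote classes in $\mathbb Z^r$. The affine map
\[
A_{ij}(\sigma)\colon x\mapsto Mx+[z_i]-[z_j]
\]
is multiplicative in the word $\sigma$. If $\sigma_i=\ad(g)\sigma_j\ad(g)^{-1}$, then $A_{ij}(\sigma)$ fixes $[g]$.

Let $\tau=\prod_{l\ne s}\tau_l^{\,l}$, let $\chi=\tau\alpha_2\cdots\alpha_r$, and let $N=\sum_{l\ne s}lk_l$. The maps $A_{ij}(\alpha_k)$ and $A_{ij}(\tau)$ are
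\[
x\mapsto x+\Bigl(\sum_{n\ne k}x_n\Bigr)e_k\qquad\text{and}\qquad
x\mapsto x+\Bigl(\epsilon_ii-\epsilon_jj+\sum_{l\ne s}l\sum_{a_n\in D_l}x_n\Bigr)e_1 .
\]
They alter different coordinates, so a fixed point of $A_{ij}(\chi)$ modulo $N$ is fixed by each of them. This forces $x_2\equiv\dots\equiv x_r$, and then $\epsilon_ii-\epsilon_jj\equiv0\pmod N$. For $i\ne j$ we have $0<|\epsilon_ii-\epsilon_jj|\le N$. Equality on the right requires either $m=2$ and $k_1=1$, or $m=3$ and $k_1=k_3=1$. The latter is impossible for a nondecreasing list with even sum. So if $\bk\ne(1,2r-3)$, no $A_{ij}(\chi)$ with $i\ne j$ has a fixed point modulo $N$.

Fix an odd prime $p>N$. We claim that the transvections $\tau_1,\alpha_2,\dots,\alpha_r$ generate $\mathrm{SL}_r(\mathbb F_p)$. The common fixed vectors of the $\alpha_k$ are the multiples of $v=(2-r,1,\dots,1)$, and $\tau_1$ moves $v$. So a nonzero invariant subspace contains some $e_n$, hence all $e_k$ with $k\ge2$, and hence $e_1$. By McLaughlin's theorem \cite{Mc}, an irreducible subgroup of $\mathrm{SL}_r(\mathbb F_p)$ generated by transvections is the whole group or a symplectic group. In the latter case $r\ge4$. If $\Omega$ is the invariant form, then $\sum_{n\ne k}x_n=c_k\Omega(e_k,x)$ with $c_k\ne0$ for $k\ge2$. This gives $c_k=-c_l$ for all distinct $k,l\in\{2,3,4\}$, which is absurd. The claim follows.

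Map each word to the tuple consisting of all the $A_{ij}$ modulo $N$ and of $M$ modulo $p$. The image of the words in the generators of $\cS$ is a finite group, and it contains the images of all $\alpha_k$, $k\ge2$, and all $\tau_j$. The $N$th powers of these are trivial modulo $N$ and still generate $\mathrm{SL}_r(\mathbb F_p)$. So some $\sigma\in\cS$ agrees with $\chi$ modulo $N$ and with $Z_p$ modulo $p$. The product of all the generators has primitive matrix. Multiplying $\sigma$ by a suitable power of it, we may also assume that $M$ is positive. Then $\sigma$ is atoroidal and fully irreducible by Lemma~\ref{lem:irred}. If $\bk\ne(1,2r-3)$, its representatives $\sigma_j$ are pairwise non-isogredient, as required.

The same $\sigma$ works for $\bk=(1,2r-3)$ when $r\ge4$. Here $s=2$ and $D_1=\{a_2\}$. Suppose that $\sigma=\ad(g)\sigma_1\ad(g)^{-1}$. The vector $v$ is fixed by $A_{21}$ of every generator, and $1$ is not an eigenvalue of $M$, so $[g]=v$. By (i), (iii) and Lemma~\ref{lem:cone}, $E(\sigma)$ contains a set $W$ consisting of $r-1$ points of $\cN$ and $r$ points of $\bar a_1\cP$. Also $E(\sigma)=gE(\sigma_1)$ contains the ends of a tripod centered at $g$. Since $|E(\sigma)|\le2r$, two of these ends lie in $W$, so $g$ lies in the hull of $W$. Thus $g$ is a negative word, or $\bar a_1$ times a positive word. For $r\ge4$, neither has class $(2-r,1,\dots,1)$.

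\subsection{The list $(1,3)$ in rank three}\label{ss:13}
Write $a,b,c$ for the basis. Let $\cS$ be generated by $\sigma$ and $\sigma'=\sigma\lambda$, where
\[
\sigma\colon\ a\mapsto bcca,\quad b\mapsto bc,\quad c\mapsto cab,\qquad\text{and}\qquad\lambda\colon b\mapsto ab.
\]
Both generators permute the cones $b\cP,c\cP,\bar a\cN,\bar b\cN,\bar c\cN$. With $w=bccabc$ and $w'=bcca\,w$ we have
\begin{align*}
\sigma(abbc)&=w\,bccab,&\sigma(bcca)&=w\,abbcca,\\
\sigma'(abbc)&=w'\,bccabccab,&\sigma'(bcca)&=w'\,abbcca.
\end{align*}
So $\ad(w)^{-1}\sigma$ and $\ad(w')^{-1}\sigma'$ permute the cones $\cN,\ abbc\cP,\ bcca\cP$.

Let $\psi\in\cS$ be atoroidal and fully irreducible, and let $\psi^*$ be the resulting representative that permutes these three cones. The five cones give a set $W\subset E(\psi)$ whose hull is a union of five rays from the identity. No vertex of this hull has outgoing edges labelled both $a$ and $b$, whereas $Y(\psi^*)$ has such a vertex. So either $\psi$ and $\psi^*$ are not isogredient and $I(T^\psi)=(1,3)$, or $|E(\psi)|=6$ and $I(T^\psi)=(4)$.

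The matrix $M$ of $\sigma$ is primitive with characteristic polynomial $x^3-3x^2+1$, so Lemma~\ref{lem:irred}(1) applies. Suppose that $\sigma=\ad(g)\sigma^*\ad(g)^{-1}$. Then $[g]-M[g]=[w]=(1,2,3)$, which gives $[g]=(-1,-1,-1)$. Two of the three periodic ends in $g\cN$, $g\,abbc\cP$ and $g\,bcca\cP$ lie in $W$. The hull of $W$ therefore contains a path from $g$ reading $abb$ or $bcc$. But $g$ has exponent sum $-3$, so the only positive path of length $3$ from $g$ in this hull ends at the identity, and it uses each letter once. This contradiction shows that $I(T^\sigma)=(1,3)$, and completes the proof of Proposition~\ref{prop:realize}.

\subsection{Semigroups that generate $\out$}
Let $\rho_{ij}\colon a_i\mapsto a_ia_j$ and $\lambda_{ij}\colon a_i\mapsto a_ja_i$, and let $\pi$ exchange $a_1$ and $a_2$, and $\pi'$ exchange $a_2$ and $a_3$. The $\rho_{ij}$ and $\lambda_{ij}$, together with either transposition, generate $\mathrm{Aut}(F)$.

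\begin{proposition}\label{prop:generate}
There are finitely generated nonelementary semigroups $\cS_1$ and $\cS_2$, each generating $\out$ as a group, such that $\cS_1$ realizes the list $(1,\dots,1)$ of length $2r-2$, while $\cS_2$ contains atoroidal fully irreducible elements $\sigma$, and for all of them $T^\sigma$ has a point of valency at least $2r-2$.
\end{proposition}

\begin{proof}
Let $\cS_1$ be generated by $\pi'$, by $\alpha_1,\dots,\alpha_r$, and by
\[
\rho_{i1}\alpha_i,\qquad\lambda_{i1}\alpha_i,\qquad\rho_{ik}\alpha_1\rho_{i1}\alpha_k,\qquad\lambda_{ik}\alpha_1\lambda_{i1}\alpha_k\qquad(i,k\ge2,\ i\ne k).
\]
The subgroup of $\out$ that they generate contains all $\rho_{ik}$ and $\lambda_{ik}$ with $i\ge2$. It contains those with $i=1$ too, because $\alpha_k=\prod_{i\ne k}\lambda_{ik}$ and $\alpha_k'=\prod_{i\ne k}\rho_{ik}$. So it is $\out$.

For every $l\ge2$, each generator other than $\pi'$ has a representative preserving the $\{a_l\}$-merge and one preserving the $\{a_l\}$-split. Up to reversing words, the only case not checked as in (i) and (ii) is the $\{a_i\}$-merge for $\rho_{ik}\alpha_1\rho_{i1}\alpha_k$. For distinct $i,j,k$, the automorphism $\ad(a_j)\rho_{ij}\alpha_k$ maps $\cP$ and $\bar a_i\cN$ into themselves, and maps $\bar a_j\cN$ into $\bar a_k\cN$. So $\ad(a_k)\rho_{ik}\alpha_1\ad(a_1)\rho_{i1}\alpha_k$ preserves that merge.

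Conjugation by $\pi'$ permutes the other generators. Hence the square of any fully irreducible $\sigma\in\cS_1$ is a product of those, and Lemma~\ref{lem:lower} gives $(1,\dots,1)\preceq I(T^\sigma)$ when $\sigma$ is atoroidal. Equality is attained, since $\cS_1$ contains the semigroup of Section~\ref{ss:blocks} for this list.

Let $\cS_2$ be generated by $\pi$ and by $\rho_{ri}$, $\lambda_{ri}$, $\rho_{ri}\rho_{ir}$ and $\lambda_{ri}\lambda_{ir}$ for $i<r$. The remaining $\rho_{ij}$ and $\lambda_{ij}$ are obtained as commutators, so $\cS_2$ generates $\out$ as a group. Its image modulo $3$ thus contains $Z_3$. It also contains an element with positive matrix, so Lemma~\ref{lem:irred} provides an atoroidal fully irreducible element as before. Every generator permutes the $2r-2$ cones $a_i\cP$ and $\bar a_i\cN$ with $i<r$. Lemmas~\ref{lem:ends} and~\ref{lem:cone} finish the proof.
\end{proof}

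\section{Proofs of the main results}\label{sec:main}

We prove Theorem~\ref{th:main} in a slightly stronger form.

\begin{theorem}\label{th:strong}
Let $\mu$ be nonelementary. Almost surely:
\begin{enumerate}
\item $I(b_+)\preceq I(\xi)$ for every $\xi\in\Lambda_+$;
\item $I(b_+)=I(T_\varphi)$ for some fully irreducible $\varphi\in\Gamma$, which can be taken atoroidal if $\Gamma$ does not come from a surface.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a sample path for which $b_\pm\in\Lambda_\pm$ are distinct and the conclusions of Lemmas~\ref{lem:recur} and~\ref{lem:free} hold. Choose trees $S$ and $T$ in the classes $b_-$ and $b_+$.

(1) Put $\xi^+=\xi$ and choose $\xi^-\in\Lambda_-$ different from $\xi^+$. If $\Gamma$ does not come from a surface, choose $\xi^-$ free. Restrict $n$ to the sequence given by Lemma~\ref{lem:recur}. By (B1) we may assume that rescalings $T_n$ of $w_n^{-1}T$ converge to a tree $T'$ in the class $\xi^+$.

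Suppose first that $\Gamma$ does not come from a surface. We may assume that $S_n=w_n^{-1}X/\lambda_n$ converges to a tree $S'$ in the class $\xi^-$. Then $L(S')\cap L(T')=\varnothing$ by (A2), and $\lambda_n\to\infty$ by (A3). The tree $T$ is free, so it has a frame of type $I(T)$. A representative of $w_n^{-1}$ carries this to a frame in the free tree $T_n$, whose $S_n$-size is a constant divided by $\lambda_n$. Proposition~\ref{prop:pack} gives $I(T)\preceq I(T')$.

Suppose now that $\Gamma$ comes from a surface. This time choose $\lambda_n$ so that, along a subsequence, $S_n=w_n^{-1}S/\lambda_n$ converges to a tree in the class $\xi^-$. We have $\ell(S_n,T_n)=\ell(S,T)/\lambda_n$, so by Lemma~\ref{lem:surface} it is enough to show that $\lambda_n\to\infty$. Let $c_n$ be the primitive conjugacy class $w_n(a_1)$. It stays at bounded distance from $w_nx_0$ in $\FF$, so $\|c_n\|_X\to\infty$. If $\lambda_n$ is bounded along a subsequence, then so is $\|c_n\|_S=\lambda_n\|a_1\|_{S_n}$, and a limit $\eta$ of the currents $\eta_{c_n}/\|c_n\|_X$ pairs to zero with $S$. Since $\|c_n\|_{w_nX}=1$, it also pairs to zero with a projective limit of the trees $w_nX$, which lies in the class $b_+$. This contradicts (A2).

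(2) Apply Lemma~\ref{lem:recur} with $\xi^\pm=b_\pm$. Along the resulting sequence $w_n^{\pm1}x_0\to b_\pm$. By (B3), the elements $w_n\in\Gamma$ are eventually fully irreducible, and $w_n^\pm\to b_\pm$. If $\Gamma$ does not come from a surface, Corollary~\ref{cor:closing} shows that $w_n$ is atoroidal and $I(T_{w_n})\preceq I(b_+)$ for large $n$. If it does, then $w_n$ is pseudo-Anosov, and the same inequality follows along a subsequence from (B1) and Lemma~\ref{lem:surface}. The reverse inequality follows from (1) and Lemma~\ref{lem:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:strong} and Lemma~\ref{lem:support}, almost surely $I(b_+)$ is the least of the lists $I(T_\varphi)$ with $\varphi\in\Gamma$ fully irreducible. By (B1), every accumulation point of $(w_ny_0)$ lies in the class $b_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
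(1) An arational tree is trivalent if and only if it is free and its index list consists of ones. If $\Gamma$ comes from a surface, neither the random tree nor any $T_\varphi$ is free. Otherwise the random tree is free, and $I(\Gamma)$ is the list of a free tree $T_\varphi$. The claim follows, since a list below a list of ones consists of ones.

(2) The sum of a list is monotone for $\preceq$, and geometric trees are those with sum $2r-2$.

(3) If $\Gamma$ comes from a surface, the random tree is geometric by Lemma~\ref{lem:free}. Otherwise $\Gamma$ contains an atoroidal fully irreducible $\varphi$, and also $\varphi^{-1}$. By a theorem of Guirardel \cite{Gu} and Handel--Mosher \cite{HM}, the trees $T_\varphi$ and $T_{\varphi^{-1}}$ of such an element are not both geometric. Apply (2).

(4) By \cite{CL} there is an atoroidal fully irreducible $\psi$ with $I(T_\psi)=(1)$. If the normal subgroup fixes $\psi^-$, then it contains a positive power of $\psi$, by (B2). Otherwise it contains some $h$ with $h\psi^-\ne\psi^-$, and then $\psi^nh\psi^{-n}x_0\to\psi^+$. In both cases $\psi^+\in\Lambda_+$ by Lemma~\ref{lem:support}. By Lemma~\ref{lem:free} and Theorem~\ref{th:strong}(1), the random tree is free with index list $(1)$.
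\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
Let $\cS$ be one of the semigroups of Propositions~\ref{prop:realize} and~\ref{prop:generate}, and let $\mu$ be uniform on the outer classes of the inverses of its generators. Then $\mu$ is nonelementary, and $\Gamma$ does not come from a surface because it contains an atoroidal element. By Lemma~\ref{lem:free} and Theorem~\ref{th:strong}, the random tree is free, and its index list is the least of the lists $I(T^\sigma)$ with $\sigma\in\cS$ atoroidal and fully irreducible. Both parts follow.
\end{proof}

\end{document}
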